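\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}

\title{The cone conjecture for nets of quadrics, without flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\newcommand{\Nef}[1]{\overline{A(#1)}}
\newcommand{\Mov}[1]{\overline{M(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{pf}{\noindent{\bf Proof:} }{\quad QED\par\medskip}

\begin{document}

\maketitle

The nef and movable cones of a projective variety govern its morphisms
and rational maps to other varieties. Once we leave the class of Fano
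varieties, these cones may have infinitely many extremal rays. For
Calabi--Yau pairs, the Morrison--Kawamata cone conjecture says that
symmetry is the only reason for this. An early test case in dimension 3
is the following theorem of Prendergast-Smith \cite{PS}.

\begin{theorem} \label{theorem-main}
Suppose that the base locus of a net of quadrics in $\P^3$ consists of
$8$ distinct points, and let $X$ be the blowup of these points.

\quad (1) Finitely many classes of effective divisors span the nef cone
$\Nef{X}$. In particular it is rational polyhedral.

\quad (2) If no quadric in the net is reducible, then $\PsAut(X)$ acts
on the effective movable cone $\Mov{X}^e$ with a rational polyhedral
fundamental domain.
\end{theorem}

In this paper we give a short and elementary proof. The original
argument uses Mori's classification of extremal contractions, the
basepoint-free theorem, existence and termination of flops, Kawamata's
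work on elliptic fibrations \cite{Kawamata}, and Looijenga's existence
theorem for fundamental domains \cite{Looijenga}. We need none of these,
and we never pass to another birational model of $X$. The tools are the
theorems of B\'ezout and Bertini, basic facts about birational maps, and
the group law on an elliptic curve. The fundamental domain is given by
explicit inequalities.

Statement (1) comes down to one identity. For statement (2) we use the
rational sections of the elliptic fibration $X \to \P^2$, together with
a bilinear form on divisor classes. The main point is that movability
can be read off from linear relations among the sections. If $D$ is a
sum of sections and pairs nonnegatively with a section $E$, these
relations rewrite a multiple of $D$ as an effective divisor not
containing $E$. This observation takes the place of the minimal model
program.

Several ingredients are borrowed. The use of translations in the fibres
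comes from Totaro \cite{Totaro2008} and Prendergast-Smith \cite{PS}. The
bilinear form is that of Dolgachev--Ortland \cite{DO} and Mukai
\cite{Mukai}. Our domain is an $E_7$ analogue of the one built from
$E_8$ by Grassi--Morrison \cite{GM} for rational elliptic surfaces.
Lemma \ref{lemma-roots} is a version of the classical fact that the
Voronoi cell of a root lattice is cut out by the roots
\cite[Chapter 21]{CS}. Lemma \ref{lemma-effective} uses reduction to
standard form, as in De Volder--Laface \cite{DL} and Stenger--Xie
\cite{SX}.

\section{The cone conjecture} \label{section-conjecture}

This section fixes terminology and recalls related results. The ground
field is algebraically closed of characteristic 0.

Let $X$ be a $\Q$-factorial projective variety, and $N^1(X)$ the real
vector space of numerical classes of divisors. A Cartier divisor is {\it
movable} if its linear system is nonempty and has no fixed component. We
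write $\Nef{X}$ and $\Mov{X}$ for the closed convex cones spanned by the
nef and the movable divisors. A class is {\it effective} if it is a
nonnegative real combination of prime divisors, and $\Nef{X}^e$ and
$\Mov{X}^e$ are the sets of effective classes in the two cones. A cone
is {\it rational polyhedral} if it is spanned by finitely many integral
classes, or equivalently is defined by finitely many rational linear
inequalities.

A {\it pseudo-automorphism} is a birational self-map which contracts no
divisor and whose inverse contracts no divisor. These maps form a group
$\PsAut(X)$. It acts on $N^1(X)$ by proper transform, preserving
$\Mov{X}$ and the set of effective classes. A star denotes the image of
a group in $GL(N^1(X))$. If a group with image $G$ preserves a cone $C$,
a {\it fundamental domain} for the action is a subcone whose images
under the elements of $G$ cover $C$ and have pairwise disjoint
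interiors.

\begin{conjecture}[\cite{Morrison, Kawamata, Totaro2010}]
Let $(X,\Delta)$ be a klt pair with $\Delta$ effective and $K_X+\Delta$
numerically trivial. Then the actions of $\Aut(X,\Delta)$ on $\Nef{X}^e$
and of $\PsAut(X,\Delta)$ on $\Mov{X}^e$ have rational polyhedral
fundamental domains.
\end{conjecture}

Totaro \cite{Totaro2010} settled the case of surfaces. Theorem
\ref{theorem-main} was followed by work on other varieties with
semiample anticanonical class, by Prendergast-Smith \cite{PS2} and
Coskun--Prendergast-Smith \cite{CPS}. Xu has since proved the conjecture
for complex threefolds on which $-K_X$ has positive Iitaka dimension
\cite{Xu1}, and for rationally connected complex threefolds \cite{Xu2}.
His results are far more general than Theorem \ref{theorem-main}(2), and
they rest on the minimal model program. For the blowup of $\P^3$ in 8
very general points, Stenger--Xie \cite{SX} determined the effective
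cone and showed that a Weyl group acts on the movable cone with a
rational polyhedral fundamental domain. Their proof of the latter also
uses flops; Lutz \cite{Lutz} gave another by deformation theory.

\section{Nets of quadrics and translations} \label{section-nets}

In this section we introduce the bilinear form and the
pseudo-automorphisms that we will use.

From now on $X$ is as in Theorem \ref{theorem-main}. Let
$p_1,\ldots,p_8$ be the basepoints, $E_1,\ldots,E_8$ the exceptional
divisors, and $H$ the pullback of a plane. These nine divisors are a
basis of $\Pic X$, which is the lattice of integral classes in $N^1(X)$.
We always write a class as $D=dH-\sum m_iE_i$, and we put
\[
Q=-\tfrac12K_X=2H-E_1-\cdots-E_8, \qquad Z=H-2E_1.
\]

By B\'ezout's theorem, three generators $q_0,q_1,q_2$ of the net meet
transversally at each $p_i$. Hence $X$ is the subscheme of
$\P^3\times\P^2$ with equations $y_iq_j=y_jq_i$. The projection
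$f:X\to\P^2$ satisfies $f^*\mathcal{O}(1)=Q$, so $|Q|$ is
basepoint-free. Each $E_i$ maps isomorphically onto $\P^2$, and the
fibres of $f$ are the base schemes of the pencils in the net. Thus the
generic fibre $X_\eta$ is an elliptic curve.

Define a symmetric bilinear form of signature $(1,8)$ on $N^1(X)$ by
\[
(D,D')=D\cdot D'\cdot Q=2dd'-\sum m_im_i'.
\]
Then $(D,E_i)=m_i$ and $(Q,Q)=0$. Since $Q^2$ is the class of a fibre,
$(D,Q)$ is the degree of $D$ on $X_\eta$. We call it the {\it degree} of
$D$. We will use two inequalities:
\begin{align}
(D,D')&\geq 0 \quad \text{for effective divisors $D,D'$ with no common
component,} \label{eq-proper}\\
(D,Z)&\geq 0 \quad \text{for every effective class $D$.} \label{eq-Z}
\end{align}
The first holds because $Q$ is nef. The second says that $d\geq m_1$.
This is clear for the $E_i$, and it holds for the other prime divisors
because a surface of degree $d$ in $\P^3$ has multiplicity at most $d$
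at $p_1$.

\begin{lemma} \label{lemma-isometry}
Every pseudo-automorphism $g$ of $X$ fixes $Q$ and preserves the form.
\end{lemma}
\begin{pf}
The map $g$ fixes $K_X$, hence $Q$, and so it acts on the linear system
$|Q|$. Let $S\in|Q|$ be general. Its proper transform $S'$ is then
general too. As $|Q|$ is basepoint-free, $S$ and $S'$ are smooth
projective surfaces, and each meets a given closed subset of codimension
at least 2 in a finite set. So $g$ restricts to an isomorphism between
the complements of finite subsets of $S$ and $S'$. Such a map extends to
an isomorphism $S\to S'$. For $D\in\Pic X$ it identifies the line
bundles $D|_S$ and $(gD)|_{S'}$, since it does so away from a finite
set. The lemma follows because $(D,D')=D|_S\cdot D'|_S$, and likewise
for $S'$.
\end{pf}

Each $x\in\Pic^0(X_\eta)$ defines a translation $\tau_x$ of $X_\eta$,
which acts on $\Pic X_\eta$ by
\begin{equation} \label{eq-translation}
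D\mapsto D+(\deg D)\,x.
\end{equation}
We view $\tau_x$ as a birational self-map of $X$ over $\P^2$. The next
two lemmas are known (see \cite[Lemma 6.2, Theorem 7.2]{Totaro2008}),
but we include the proofs.

\begin{lemma}
Every translation $\tau$ is a pseudo-automorphism of $X$.
\end{lemma}
\begin{pf}
Suppose $\tau$ contracts a prime divisor $V$. Choose a conic
$B\subset\P^2$ not containing $f(V)$. Since $K_X=-2Q$, there is a
rational 3-form $\omega$ on $X$ with divisor $-f^*B$. It is regular at
the generic point of $\tau(V)$, so $\tau^*\omega$ vanishes along $V$. On
the other hand, $\omega$ is the product of a regular 1-form on $X_\eta$
and a rational 2-form on $\P^2$, so $\tau^*\omega=\omega$. This is a
contradiction, as $\omega$ has no zeros. The same argument applies to
$\tau^{-1}$.
\end{pf}

\begin{lemma} \label{lemma-pic}
If the net has no reducible member, then $\Pic X_\eta=\Pic X/\Z Q$.
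\end{lemma}
\begin{pf}
Every member of the net is smooth at the $p_i$, so none is a double
plane. Thus no member contains a plane, and every fibre of $f$ is a
curve of degree 4 in $\P^3$. A fibre which is not integral contains a
line or an irreducible conic. A conic is impossible, since a member of
the corresponding pencil through one further point of its plane would
contain that plane. A line in a fibre has intersection number 0 with
$Q$, so it joins two of the $p_i$. Hence all but finitely many fibres
are integral.

It follows that $f^*B$ is a prime divisor for each irreducible curve
$B\subset\P^2$, and that these are all the prime divisors not dominating
$\P^2$. Their classes therefore generate the kernel of the surjection
$\Pic X\to\Pic X_\eta$, so this kernel is $\Z Q$.
\end{pf}

Let $T\subset\PsAut^*(X)$ be the image of the group of translations.
Call a class $E\in\Pic X$ a {\it section} if $(E,Q)=1$ and $(E,E)=-1$.
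For example, each $E_i$ is a section. By Lemma \ref{lemma-isometry},
pseudo-automorphisms permute the sections.

\begin{corollary} \label{cor-orbits}
Suppose the net has no reducible member.

\quad (a) Every section lies in the orbit $T\cdot E_8$. In particular it
is the class of a prime divisor.

\quad (b) If $w$ is an isometry of $\Pic X$ fixing $Q$, then $wZ$ lies
in the orbit $T\cdot Z$. In particular $(D,wZ)\geq0$ for every effective
class $D$.
\end{corollary}
\begin{pf}
Suppose $L,L'\in\Pic X$ have the same square and the same degree $n>0$,
and that $L'-L=nx$ with $x\in\Pic X$. Then $x$ has degree 0. By
\eqref{eq-translation} and Lemma \ref{lemma-pic}, $\tau_xL=L'+cQ$ for
some integer $c$. Comparing squares gives $2cn=0$, so $\tau_xL=L'$.

Taking $n=1$ proves (a). For (b) we take $n=2$, and must check that
$wZ\equiv Z$ modulo $2\Pic X$. Like $H$, the class $wH$ is primitive and
has even pairing with all of $\Pic X$. So its coefficients $m_i$ are
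even and its coefficient $d$ is odd. Hence $wZ\equiv wH\equiv H\equiv
Z$. Finally, if $wZ=\tau Z$ then $(D,wZ)=(\tau^{-1}D,Z)\geq0$ by
\eqref{eq-Z}.
\end{pf}

The prime divisor in (a) is unique by \eqref{eq-proper}, and we identify
it with its class.

\section{The nef cone} \label{section-nef}

In this section we prove Theorem \ref{theorem-main}(1), so the net may
have reducible members. The cone turns out to be the same as for 8 very
general points \cite{CLO, SX}.

\begin{theorem}
The cone $\Nef{X}$ is spanned by the effective classes $H$, $H-E_i$ for
$1\leq i\leq 8$, and $Q_I=2H-\sum_{i\in I}E_i$ for
$I\subset\{1,\ldots,8\}$.
\end{theorem}
\begin{pf}
The classes $H$ and $H-E_i$ are basepoint-free. The expression
$Q_I=Q+\sum_{i\notin I}E_i$ shows that $Q_I$ is effective, and is
nonnegative on every irreducible curve not contained in one of the
$E_i$. Its restriction to $E_i\cong\P^2$ is $\mathcal{O}$ or
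$\mathcal{O}(1)$. So all the listed classes are nef and effective.

Conversely, let $D$ be nef, and number the points so that
$m_1\geq\cdots\geq m_8$. Intersecting with a line in $E_8$ gives
$m_8\geq0$. Intersecting with the proper transform of the line $p_1p_2$
gives $d\geq m_1+m_2$. Setting $m_9=0$, we have
\[
D=(d-m_1-m_2)H+(m_1-m_2)(H-E_1)
+\sum_{j=2}^8(m_j-m_{j+1})\,Q_{\{1,\ldots,j\}},
\]
and all the coefficients are nonnegative.
\end{pf}

\section{The movable cone} \label{section-movable}

In this section we assume that the net has no reducible member, and
prove Theorem \ref{theorem-main}(2).

The plan is to sort the effective movable classes $D$ according to the
section $E$ which minimises $(D,E)$. Lemma \ref{lemma-roots} shows that
finitely many comparisons decide whether $E_8$ is such a section. This
suggests a rational polyhedral cone $\Pi$. We show that $\Pi$ is spanned
by effective divisors (Lemma \ref{lemma-effective}), then that it is
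spanned by movable divisors (Proposition \ref{prop-movable}), and then
that its translates cover $\Mov{X}^e$ (Theorem \ref{theorem-cover}).
After that only a finite group remains to be dealt with.

The classes $Q$ and $E_8$ span a unimodular lattice of signature
$(1,1)$. Therefore
\[
\Pic X=\Z Q\oplus\Z E_8\oplus\Lambda,
\]
where their orthogonal complement $\Lambda$ is negative definite. A {\it
root} is an element of $\Lambda$ of square $-2$. The lattice $\Lambda$
is given by the equations $m_8=0$ and $\sum m_i=4d$, so it is generated
by the roots
\[
\alpha=H-E_1-E_2-E_3-E_4 \qquad\text{and}\qquad
E_i-E_j \quad (1\leq i<j\leq7).
\]
Let $W$ be the group of isometries of $\Pic X$ fixing $Q$ and $E_8$. It
is finite because $\Lambda$ is definite. It contains the permutations of
$E_1,\ldots,E_7$ and the reflection $D\mapsto D+(D,\alpha)\alpha$. We do
not need its elements to be induced by maps of $X$.

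Call two sections {\it neighbours} if they are orthogonal.

\begin{lemma} \label{lemma-roots}
A section $E$ has finitely many neighbours $N$. The class $Q$, and the
class $E'-E$ for every section $E'$, are nonnegative rational
combinations of the classes $N-E$.
\end{lemma}
\begin{pf}
By Corollary \ref{cor-orbits}(a) we may take $E=E_8$. The sections are
the classes
\[
E'=E+y+cQ \qquad\text{with } y\in\Lambda \text{ and } 2c=-(y,y).
\]
Here $(E',E)=c-1$. So the classes $N-E$ are exactly the classes $r+Q$
with $r$ a root, and there are finitely many of these. The claim for $Q$
follows from $2Q=(\alpha+Q)+(-\alpha+Q)$.

Given $E'$, write $y=r_1+\cdots+r_n$ as a sum of as few roots as
possible. Then $(r_i,r_j)\leq0$ for $i\neq j$, since otherwise $r_i+r_j$
would be a root or zero. Hence $c=n-\sum_{i<j}(r_i,r_j)\geq n$, and
\[
E'-E=\sum_{i=1}^n(r_i+Q)+(c-n)Q
\]
is a combination of the required kind.
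\end{pf}

Define $\Pi\subset N^1(X)$ to be the cone of classes $D$ satisfying
\[
0\leq(D,E_8)\leq(D,N) \ \text{ for all neighbours $N$ of $E_8$},
\qquad (D,wZ)\geq0 \ \text{ for all } w\in W.
\]
It is rational polyhedral and invariant under $W$. By Lemma
\ref{lemma-roots},
\begin{equation} \label{eq-min}
0\leq(D,E_8)\leq(D,E) \qquad
\text{for all $D\in\Pi$ and all sections $E$.}
\end{equation}

\begin{lemma} \label{lemma-effective}
Every integral class $D\in\Pi$ is a nonnegative integral combination of
$Q$ and sections.
\end{lemma}
\begin{pf}
The group $W$ fixes $Q$ and permutes the sections, so we may replace $D$
by any element of its $W$-orbit. Choose one with $d$ minimal and
$m_1\geq\cdots\geq m_7$. Reflection in $\alpha$ cannot lower $d$, so
$(D,\alpha)\geq0$. Together with the inequalities
$0\leq(D,E_8)\leq(D,E_7)$ and $(D,Z)\geq0$, this gives
\[
m_1\geq\cdots\geq m_8\geq0, \qquad d\geq m_1, \qquad
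2d\geq m_1+m_2+m_3+m_4.
\]
Put $t=\max(0,\,m_1+m_4-d)$ and $s=d-2m_4-t$. Then $0\leq t\leq m_4$,
and
\[
s+m_4=\min(d-m_4,\ 2d-m_1-2m_4)\geq m_2.
\]
In particular $s\geq0$. The classes
\[
P=H-E_1-E_2-E_3, \qquad R=3H-3E_1-2E_2-E_3-\cdots-E_8
\]
have degree 1 and square $-1$, so they are sections. Comparing
coefficients of $H,E_1,\ldots,E_8$, we find
\begin{align*}
D={}&(m_4-t)Q+t(R+E_2)+sP+(t+d-m_1-m_4)E_1\\
&+\sum_{i=2}^3(s+m_4-m_i)E_i+\sum_{i=5}^8(m_4-m_i)E_i.
\end{align*}
Every coefficient on the right is a nonnegative integer.
\end{pf}

\begin{proposition} \label{prop-movable}
Every integral class $D\in\Pi$ has a positive multiple which is movable.
Consequently $\Pi\subset\Mov{X}^e$.
\end{proposition}
\begin{pf}
Write $D$ as in Lemma \ref{lemma-effective}. Since $|Q|$ is
basepoint-free, a fixed component of a multiple of $D$ must be one of
the finitely many sections in this expression. Let $E$ be one of them,
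let $a>0$ be its total coefficient, and put $b=(D,E)$. Then $D-aE$ is
represented by an effective divisor not containing $E$, and $b\geq0$ by
\eqref{eq-min}.

Consider the linear map $\pi(x)=x+(x,E)E$. It kills $E$, and it sends
$N-E$ to $N$ for each neighbour $N$ of $E$. By Lemma \ref{lemma-roots},
it therefore sends $Q$ and every section to a nonnegative rational
combination of neighbours of $E$. Hence $\pi(D)=D+bE$ is such a
combination too. The neighbours are prime divisors different from $E$,
so the identity
\[
(a+b)D=b\,(D-aE)+a\,(D+bE)
\]
shows that some positive multiple of $D$ is linearly equivalent to an
effective divisor not containing $E$. A common multiple for the finitely
many sections $E$ is movable. The last statement follows because $\Pi$
is spanned by integral classes.
\end{pf}

\begin{theorem} \label{theorem-cover}
We have $\Mov{X}^e=T\cdot\Pi$.
\end{theorem}
\begin{pf}
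Proposition \ref{prop-movable} gives $T\cdot\Pi\subset\Mov{X}^e$.
Conversely, let $D\in\Mov{X}^e$. Then $(D,E)\geq0$ for every section
$E$: this holds for movable divisors by \eqref{eq-proper}, and so on the
closed cone they span.

Write $D$ as a finite sum $\sum a_jD_j$, with $D_j$ prime divisors and
$a_j>0$ real. For a section $E$, each $(D_j,E)$ is an integer, which is
nonnegative if $D_j\neq E$ and equals $-1$ if $D_j=E$. So as $E$ varies,
$(D,E)$ takes only finitely many values below any given bound, and it
attains a minimum. By Corollary \ref{cor-orbits}(a), after moving $D$ by
an element of $T$ we may assume that the minimum is attained at $E_8$.
Then $0\leq(D,E_8)\leq(D,N)$ for all neighbours $N$ of $E_8$. Also
$(D,wZ)\geq0$ for all $w\in W$, by Corollary \ref{cor-orbits}(b). Thus
$D\in\Pi$.
\end{pf}

\begin{corollary} \label{cor-domain}
Every group $G$ with $T\subset G\subset\PsAut^*(X)$ acts on $\Mov{X}^e$
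with a rational polyhedral fundamental domain.
\end{corollary}
\begin{pf}
By Lemma \ref{lemma-isometry}, the stabiliser $G_0$ of $E_8$ in $G$ is a
subgroup of $W$. So it is finite and preserves $\Pi$. Choose an integral
class $A$ fixed by no nontrivial element of $G_0$, and form the
Dirichlet domain
\[
\Pi_G=\{D\in\Pi : (D,A)\leq(D,gA) \text{ for all } g\in G_0\}.
\]
This cone is rational polyhedral. If $D\in\Pi$ and $g\in G_0$ minimises
$(D,gA)$, then $g^{-1}D\in\Pi_G$. Hence $G_0\cdot\Pi_G=\Pi$, and
$G\cdot\Pi_G=\Mov{X}^e$ by Theorem \ref{theorem-cover}.

Now let $g\in G$ be nontrivial, and let $D\in\Pi_G\cap g\Pi_G$. If
$g\notin G_0$, then applying \eqref{eq-min} to $D$ and to $g^{-1}D$
gives $(D,E_8-gE_8)=0$. If $g\in G_0$, the inequalities defining $\Pi_G$
give $(D,A-gA)=0$ in the same way. In both cases $\Pi_G\cap g\Pi_G$ lies
in a hyperplane, so the two cones have disjoint interiors.
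\end{pf}

Taking $G=\PsAut^*(X)$ proves Theorem \ref{theorem-main}(2). We may also
take $G=\PsAut^*(X,\Delta)$ for the klt Calabi--Yau pairs considered in
\cite{PS}, where $2\Delta$ is a smooth member of $|-2K_X|$. Indeed such
a divisor is pulled back from $\P^2$, so translations preserve it.

\begin{thebibliography}{99}
\small

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane. {\it Sphere packings,
lattices and groups.} Third edition, Springer (1999).

\bibitem{CLO} I.~Coskun, J.~Lesieutre and J.~C.~Ottem. Effective cones
of cycles on blowups of projective space. {\it Algebra Number Theory}
{\bf 10} (2016), 1983--2014.

\bibitem{CPS} I.~Coskun and A.~Prendergast-Smith. Fano manifolds of
index $n-1$ and the cone conjecture. {\it Int. Math. Res. Not.} (2014),
no.~9, 2401--2439.

\bibitem{DL} C.~De Volder and A.~Laface. On linear systems of $\P^3$
through multiple points. {\it J. Algebra} {\bf 310} (2007), 207--217.

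\bibitem{DO} I.~Dolgachev and D.~Ortland. Point sets in projective
spaces and theta functions. {\it Ast\'erisque} {\bf 165} (1988).

\bibitem{GM} A.~Grassi and D.~R.~Morrison. Automorphisms and the
K\"ahler cone of certain Calabi--Yau manifolds. {\it Duke Math. J.}
{\bf 71} (1993), 831--838.

\bibitem{Kawamata} Y.~Kawamata. On the cone of divisors of Calabi--Yau
fiber spaces. {\it Internat. J. Math.} {\bf 8} (1997), 665--687.

\bibitem{Looijenga} E.~Looijenga. Discrete automorphism groups of convex
cones of finite type. {\it Compos. Math.} {\bf 150} (2014), 1939--1962.

\bibitem{Lutz} W.~Lutz. Reflection groups on smooth projective
threefolds. arXiv:2610.32450.

\bibitem{Morrison} D.~R.~Morrison. Compactifications of moduli spaces
inspired by mirror symmetry. {\it Ast\'erisque} {\bf 218} (1993),
243--271.

\bibitem{Mukai} S.~Mukai. Counterexample to Hilbert's fourteenth problem
for the 3-dimensional additive group. RIMS preprint 1343 (2001).

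\bibitem{PS} A.~Prendergast-Smith. The cone conjecture for some rational
elliptic threefolds. {\it Math. Z.} {\bf 272} (2012), 589--605.
arXiv:0910.5888.

\bibitem{PS2} A.~Prendergast-Smith. Finiteness results for 3-folds with
semiample anticanonical bundle. arXiv:1008.4467.

\bibitem{SX} I.~Stenger and Z.~Xie. Cones of divisors on $\P^3$ blown up
at eight very general points. arXiv:2303.12005.

\bibitem{Totaro2008} B.~Totaro. Hilbert's fourteenth problem over finite
fields, and a conjecture on the cone of curves. {\it Compos. Math.}
{\bf 144} (2008), 1176--1198.

\bibitem{Totaro2010} B.~Totaro. The cone conjecture for Calabi--Yau
pairs in dimension two. {\it Duke Math. J.} {\bf 154} (2010), 241--263.

\bibitem{Xu1} F.~Xu. On the cone conjecture for pairs of large Kodaira
dimension. arXiv:2405.20899.

\bibitem{Xu2} F.~Xu. On the cone conjecture and boundedness of
rationally connected pairs. arXiv:2612.18546.

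\end{thebibliography}

\end{document}
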